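# Automorphism Groups of Right-Angled Artin Groups and Hierarchical Hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide from the graph $\Gamma$ whether the automorphism group of the right-angled Artin group $A_\Gamma$ virtually embeds in a hierarchically hyperbolic group. This happens exactly when it virtually embeds in a braid group. We also decide when the automorphism group is itself virtually hierarchically hyperbolic. Along the way we show that no loop braid group on three or more loops virtually embeds in a mapping class group.

## 1. Introduction

Let $\Gamma$ be a finite non-empty simplicial graph. The right-angled Artin group $G=A_\Gamma$ is generated by the vertices of $\Gamma$, with the relations that adjacent vertices commute. The link $\operatorname{lk}v$ is the set of neighbors of $v$, and $\operatorname{st}v=\operatorname{lk}v\cup\{v\}$. A vertex is *central* if its star is all of $\Gamma$. We say that $v$ *dominates* $u$ if $u\ne v$ and $\operatorname{lk}u\subset\operatorname{st}v$. A *SIL* is a pair of distinct non-adjacent vertices $a,b$ such that some component of $\Gamma\setminus(\operatorname{lk}a\cap\operatorname{lk}b)$ contains neither of them.

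By Servatius [19] and Laurence [16], $\operatorname{Aut}G$ is generated by four families:

1. Automorphisms of $\Gamma$.
2. Inversions of a single vertex.
3. Transvections $\lambda_{u,v}$, where $v$ dominates $u$. These send $u$ to $vu$ and fix the other vertices.
4. Partial conjugations $\sigma_{K,v}$, where $K$ is a component of $\Gamma\setminus\operatorname{st}v$. These send $z\in K$ to $vzv^{-1}$ and fix the other vertices.

Let $P(\Gamma)$ be the group generated by family 4, and $E(\Gamma)$ the group generated by families 3 and 4. The first two families generate a finite group that normalizes $E(\Gamma)$, so $E(\Gamma)$ has finite index in $\operatorname{Aut}G$.

Hierarchically hyperbolic groups (HHGs) include the mapping class groups of finite type surfaces and the right-angled Artin groups [3], [4]. Our purpose is to find all $\Gamma$ for which $\operatorname{Aut}G$ is virtually such a group, or virtually embeds in one. Here "virtually" means after passing to a subgroup of finite index.

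Special cases are known. The group $\operatorname{Aut}F_2$ is virtually a mapping class group [9], whereas $\operatorname{Aut}F_n$ is neither linear [10] nor CAT(0) [11] for $n\ge3$. The group $P(\Gamma)$ is a right-angled Artin group if and only if $\Gamma$ has no SIL [6], [15]. Some of its right-angled Artin subgroups and quotients are studied in [2].

Call $\Gamma$ *admissible* if it has no SIL and satisfies one of the following:

- **(A)** There is no central vertex, each vertex dominates at most one vertex, and no vertex dominates a neighbor.
- **(B)** There is a central vertex, and no other vertex dominates anything.
- **(C)** $\Gamma$ is a single edge.

**Main Theorem.** *Let $G=A_\Gamma$.*

1. *The following are equivalent:*
   - *(a) $\Gamma$ is admissible;*
   - *(b) $\operatorname{Aut}G$ virtually embeds in a pure braid group;*
   - *(c) $\operatorname{Aut}G$ virtually embeds in the mapping class group of a finite type surface;*
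   - *(d) $\operatorname{Aut}G$ virtually embeds in an HHG.*
2. *$\operatorname{Aut}G$ is virtually an HHG if and only if $\Gamma$ is admissible and, in case (A), $u$ dominates $v$ whenever $v$ dominates $u$.*

The two classes of graphs are different (Remarks 7.3). The obstructions come from comparing centralizers, and occupy §§4 and 5. The embeddings are built in §6. A short last section treats $P(\Gamma)$ and the loop braid groups.

## 2. Graphs

We write $\iota_g$ for conjugation by $g$, and compose from right to left, so that $\phi\iota_g\phi^{-1}=\iota_{\phi(g)}$. The center of $G$ is generated by the central vertices, and roots in $G$ are unique [19]. If $\Gamma$ has no central vertex, it follows that for $n\ne0$
$$\phi\text{ commutes with }\iota_g^{\,n}\iff\phi(g)=g.\tag{2.1}$$

If $v$ dominates a non-neighbor $u$, then $\operatorname{lk}u\subset\operatorname{lk}v$, and $\{u\}$ is a component of $\Gamma\setminus\operatorname{st}v$. Two vertices that dominate each other are called *twins*.

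**Lemma 2.1.** *Let $\Gamma$ be admissible of type (A). Then $\Gamma$ is a join $\Gamma_0*T_1*\dots*T_r$, where each $T_i$ is a pair of twins and $\Gamma_0$ is empty or admissible of type (A) without twins. Moreover $E(\Gamma)=E(\Gamma_0)\times\prod E(T_i)$.*

*Proof.* Twins $u,v$ have the same link, and $\{u\}$ and $\{v\}$ are components of its complement. There is no other component, because there is no SIL. So $\{u,v\}$ is a join factor.

Domination and SILs within a join factor are the same as in $\Gamma$. Vertices in different factors are adjacent, so neither dominates the other. Hence each transvection and each partial conjugation belongs to one factor. ∎

**Lemma 2.2.** *Let $\Gamma$ be admissible of type (A) without twins, and let $v$ dominate $u$.*

1. *$\Gamma\setminus\operatorname{st}u$ is connected.*
2. *No vertex dominates $v$.*
3. *Any other vertex that dominates $u$ is adjacent to $v$.*
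4. *If $y\notin\operatorname{st}v$ and $y\ne u$, then $u$ and $v$ lie in the same component of $\Gamma\setminus\operatorname{st}y$.*

*Proof.* (1) We have $\operatorname{lk}u\cap\operatorname{lk}v=\operatorname{lk}u$. Every component of its complement other than $\{u\}$ must therefore contain $v$.

(2) A vertex dominating $v$ would be different from $u$, and would dominate both $u$ and $v$.

(3) Otherwise the two dominating vertices form a SIL, with $\{u\}$ as the extra component.

(4) The vertex $y$ is not adjacent to $u$, and by (3) it does not dominate $u$. So $u$ has a neighbor outside $\operatorname{st}y$. That neighbor is also adjacent to $v$. ∎

## 3. Hierarchically Hyperbolic Groups

We refer to [4] for the axioms and record only what we use.

An HHG $H$ has a set of *domains* carrying two relations, nesting and orthogonality. Orthogonal domains are never nested. Each domain $U$ has a hyperbolic space $\mathcal CU$ and a projection $\pi_U:H\to\mathcal CU$. The group $H$ acts on the domains, preserving both relations. It also acts by isometries $\mathcal CU\to\mathcal C(hU)$, and the projections may be taken equivariant [8]. Thus, if $d_U(x,y)$ is the distance between the projections of $x$ and $y$, then $d_{hU}(hx,hy)=d_U(x,y)$.

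Let $\operatorname{Big}(g)$ be the set of domains on which $\langle g\rangle$ has unbounded projection. We use the following facts.

- **(H1)** A set $S\subset H$ is finite if and only if $d_U(1,s)$ is bounded uniformly over all $s\in S$ and all $U$. (These are the projection and uniqueness axioms.)
- **(H2)** $\operatorname{Big}(g)$ is finite and consists of pairwise orthogonal domains. It is empty if and only if $g$ has finite order. A power of $g$ fixes each $U\in\operatorname{Big}(g)$ and is loxodromic on $\mathcal CU$. (See [8], §6.1, and Theorem 3.1 of the correction.)
- **(H3)** For each $g$, the number $d_V(1,g^n)$ is bounded uniformly over all $n$ and all $V\notin\operatorname{Big}(g)$. (See [8], Lemma 6.6.)
- **(H4)** For each $U$ there is a constant $\kappa$ with the following property. For every $g$ there is $x\in H$ such that $d_V(x,g)\le\kappa$ for all $V$ nested in $U$, including $U$ itself, and $d_V(x,1)\le\kappa$ for all other $V$. (Take the point of the standard product region of $U$ whose nested coordinates come from $g$ and whose orthogonal coordinates come from $1$. See [4], Theorem 3.1 and Construction 5.10.)

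An *axis* of $g$ is a triple $\mathfrak a=(U,\xi,\eta)$, where $U\in\operatorname{Big}(g)$ and $\xi,\eta\in\partial\mathcal CU$ are the two fixed points, in either order, of a loxodromic power of $g$. The set $\operatorname{Ax}(g)$ of axes is finite. It is unchanged when $g$ is replaced by a non-zero power, and $\operatorname{Ax}(hgh^{-1})=h\operatorname{Ax}(g)$. In particular,
$$\text{if $h$ commutes with $g$, then a power of $h$ fixes every axis of $g$.}\tag{3.1}$$

The stabilizer of an axis $\mathfrak a=(U,\xi,\eta)$ carries the signed stable translation length $t_{\mathfrak a}$, also called the Busemann quasicharacter ([5], §3). It is a homomorphism on abelian subgroups. If $t_{\mathfrak a}(h)\ne0$ then $\mathfrak a\in\operatorname{Ax}(h)$, and otherwise $U\notin\operatorname{Big}(h)$. Finally, fix a bounded neighborhood of a quasi-geodesic joining $\eta$ to $\xi$. There is a constant $C$ such that
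$$d(p,hp)\le|t_{\mathfrak a}(h)|+C\tag{3.2}$$
for all $p$ in this neighborhood and all $h$ fixing $\mathfrak a$.

**Lemma 3.1.** *Let $x,y\in H$ commute, and put $\mathcal A=\operatorname{Ax}(x)\cup\operatorname{Ax}(y)$. There is $N\geq1$ such that $\langle x^N,y^N\rangle$ fixes each member of $\mathcal A$, and for every $e\in\langle x^N,y^N\rangle$,*
$$\operatorname{Ax}(e)=\{\mathfrak a\in\mathcal A:t_{\mathfrak a}(e)\ne0\}.$$

*Proof.* The existence of $N$ follows from (3.1). Suppose $V\notin\operatorname{Big}(x)\cup\operatorname{Big}(y)$. Then $x^{-i}V\notin\operatorname{Big}(y)$, so by (H3) the right side of
$$d_V(1,x^iy^j)\le d_V(1,x^i)+d_{x^{-i}V}(1,y^j)$$
is bounded independently of $i$ and $j$. So every domain in $\operatorname{Big}(e)$ is the domain of some $\mathfrak a\in\mathcal A$. The formula now follows from the properties of $t_{\mathfrak a}$. ∎

## 4. The Centralizer Theorem

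The next theorem is proved by a bounded displacement argument. Arguments of this kind are familiar from work on conjugacy in HHGs, such as [1]. We give a proof because we need this exact form.

**Centralizer Theorem.** *Let $H$ be an HHG and $\gamma\in H$.*

1. *If $z\in H$ fixes every axis of $\gamma$, then $z$ commutes with a positive power of $\gamma$.*
2. *Let $\mathfrak a$ be an axis of $\gamma$, and let $F\subset H$ be a finite set of elements fixing $\mathfrak a$. Then some $e\in H$ commutes with every element of $F$ and has $\mathfrak a$ as an axis.*

*Proof.* Replace $\gamma$ by a power that fixes all its axes.

(1) For $V\in\operatorname{Big}(\gamma)$, the distance $d_V(\gamma^n,z\gamma^n)$ is bounded by (3.2). For any other $V$ we also have $z^{-1}V\notin\operatorname{Big}(\gamma)$. So
$$d_V(\gamma^n,z\gamma^n)\le d_V(\gamma^n,1)+d_V(1,z)+d_{z^{-1}V}(1,\gamma^n)\tag{4.1}$$
is bounded uniformly in $n$ and $V$, by (H1) and (H3). By (H1), the elements $\gamma^{-n}z\gamma^n$ take finitely many values. Two of them coincide, which proves (1).

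(2) Let $U$ be the domain of $\mathfrak a$. No domain properly nested in $U$ belongs to $\operatorname{Big}(\gamma)$, by (H2). So (H3) and (H4) provide elements $x_n$, $n\ge1$, for which $d_U(x_n,\gamma^n)$ and all $d_V(x_n,1)$ with $V\ne U$ are uniformly bounded.

Let $h\in F\cup\{\gamma\}$. Then $d_V(x_n,hx_n)$ is uniformly bounded: for $V=U$ use (3.2), and for $V\neq U$ argue as in (4.1). Thus $x_n^{-1}hx_n$ takes finitely many values. Pass to a subsequence on which it is constant for each such $h$. Then all the elements $x_nx_m^{-1}$ commute with $F$ and with $\gamma$.

These elements permute the finite set $\operatorname{Ax}(\gamma)$. After passing to a further subsequence, they all fix $\mathfrak a$. Now keep $m$ fixed. The element $e=x_nx_m^{-1}$ moves $\pi_U(x_m)$ to $\pi_U(x_n)$, and the distance between these tends to infinity with $n$. By (3.2), $t_{\mathfrak a}(e)\ne0$ for large $n$. ∎

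### Two Consequences

The first consequence adapts Gersten's convexity argument [11].

**Three Conjugates Lemma.** *Suppose the group $\Pi$ virtually embeds in an HHG. If $x,y\in\Pi$ commute, and $x$, $xy$ and $xy^{-1}$ are conjugate in $\Pi$, then $y$ has finite order.*

*Proof.* For $g$ in an HHG $H$, put
$$\nu(g)=\sum_{\mathfrak a\in\operatorname{Ax}(g)}\frac{t_{\mathfrak a}(g^N)^2}{N^2},$$
where $g^N$ is any positive power fixing all the axes of $g$. This is a class function, and it is positive exactly on the elements of infinite order. If $g$ and $h$ commute, Lemma 3.1 shows that $\nu(g^ih^j)$ is a quadratic form in $(i,j)$. Hence
$$\nu(gh)+\nu(gh^{-1})=2\nu(g)+2\nu(h).\tag{4.2}$$

Let $\Pi_0$ be a normal subgroup of finite index $n$ in $\Pi$ that embeds in $H$. For $g\in\Pi$ put $\tilde\nu(g)=\sum_t\nu(tg^nt^{-1})$, where $t$ runs over coset representatives of $\Pi_0$. Then $\tilde\nu$ is a class function on $\Pi$. It is positive on elements of infinite order and satisfies (4.2). The hypothesis forces $\tilde\nu(y)=0$. ∎

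**Diagonal Lemma.** *Let $g,h,g',h',z$ lie in an HHG. Suppose that $\langle g,h\rangle$ commutes with $\langle g',h'\rangle$, and that $z$ commutes with $gg'$ and $hh'$. Then there are $i,j,k\ge1$ such that $z^i$ commutes with $g'^{-j}h'^kg'^jh'^{-k}$.*

*Proof.* The hypotheses survive when $g,g'$ are raised to a common power, and likewise $h,h'$. So by (3.1) we may assume that $h'$ fixes the axes of $g$, and that $h$ fixes the axes of $g'$.

Put $\gamma=gg'$ and $\delta=h'\gamma h'^{-1}$. An axis of $\delta$ has the form $h'\mathfrak a$ with $\mathfrak a\in\operatorname{Ax}(\gamma)$. By Lemma 3.1 there are two cases.

- If $\mathfrak a\in\operatorname{Ax}(g)$, then $h'\mathfrak a=\mathfrak a$ is an axis of $\gamma$.
- If $\mathfrak a\in\operatorname{Ax}(g')$, then $h'\mathfrak a=hh'\mathfrak a$ is an axis of $(hh')\gamma(hh')^{-1}$.

Since $z$ commutes with both $\gamma$ and $(hh')\gamma(hh')^{-1}$, a power $z^i$ fixes every axis of $\delta$. By the Centralizer Theorem, $z^i$ commutes with some $\delta^j$. Hence it commutes with $\gamma^{-j}\delta^j=g'^{-j}h'g'^jh'^{-1}$. ∎

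## 5. Obstructions

**Proposition 5.1.** *If $\Gamma$ has a SIL, then $P(\Gamma)$ does not virtually embed in an HHG.*

*Proof.* Let $a,b$ be a SIL, let $C$ be a component as in the definition, and choose $c\in C$. Then $C$ is a component of both $\Gamma\setminus\operatorname{st}a$ and $\Gamma\setminus\operatorname{st}b$. The vertices $a,b,c$ generate a free group of rank 3.

Suppose that a subgroup of finite index in $P(\Gamma)$ embeds in an HHG. Choose $N$ so that this subgroup contains
$$g=\iota_a^N,\qquad h=\iota_b^N,\qquad g'=\sigma_{C,a}^{-N},\qquad h'=\sigma_{C,b}^{-N},\qquad z=\iota_c^N.$$
Both $g'$ and $h'$ fix $a$ and $b$. Both $gg'$ and $hh'$ fix $c$. So the Diagonal Lemma applies, and some $z^i$ commutes with $\phi=g'^{-j}h'^kg'^jh'^{-k}$.

Now $\phi(c)=wcw^{-1}$, where $w$ is a commutator of non-zero powers of $a$ and $b$. It follows that $wc^{Ni}w^{-1}c^{-Ni}$ is central in $G$. But it is a non-trivial element of the free group $\langle a,b,c\rangle$, a contradiction. ∎

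**Proposition 5.2.** *If $\operatorname{Aut}G$ virtually embeds in an HHG, then $\Gamma$ is admissible.*

*Proof.* There is no SIL, by Proposition 5.1.

Suppose that $c$ is a central vertex and that neither (B) nor (C) holds. Then some $a\ne c$ dominates some $b$. We may take $b\ne c$. Indeed, if $a$ dominates $c$ then $a$ is central, and so it dominates a third vertex. Conjugating $x=\lambda_{b,a}$ by $\lambda_{a,c}^{\pm1}$ gives $xy^{\pm1}$, where $y=\lambda_{b,c}$ commutes with $x$ and has infinite order. This contradicts the Three Conjugates Lemma.

Suppose next that there is no central vertex, so that each $\iota_v$ has infinite order. If an automorphism $x$ fixes $v$ and satisfies $x(g)=v^kg$, then $x$ commutes with $\iota_v$ and
$$\iota_gx\iota_g^{-1}=\iota_v^{-k}x.$$
If $v$ dominates a neighbor $u$, take $x=\lambda_{u,v}$ and $g=u^{\pm1}$. If $v$ dominates two vertices $u$ and $u'$, take $x=\lambda_{u,v}\lambda_{u',v}^{-1}$ and $g=u,u'$. In both cases $x$, $x\iota_v$ and $x\iota_v^{-1}$ are conjugate, which is impossible. So (A) holds. ∎

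The last obstruction applies to HHGs but not to their subgroups. It comes from a plane that branches in three directions, as do the obstructions of Munro and Petyt [17]. See also [18].

**Proposition 5.3.** *Let $\Gamma$ be admissible of type (A). Suppose that $v$ dominates $u$ but $u$ does not dominate $v$. Then no subgroup of finite index in $\operatorname{Aut}G$ is an HHG.*

*Proof.* Choose $w\in\operatorname{lk}v\setminus\operatorname{lk}u$. Since $v$ does not dominate $w$, some neighbor $y$ of $w$ lies outside $\operatorname{st}v$, and necessarily $y\ne u$. Let $K$ be the component of $y$ in $\Gamma\setminus\operatorname{st}v$.

Suppose that $H$ is an HHG of finite index in $\operatorname{Aut}G$. Choose $N$ so that $H$ contains
$$\sigma=\sigma_{K,v}^N,\qquad\lambda=\lambda_{u,v}^N,\qquad\alpha=\iota_u^N,\qquad\beta=\iota_y^N,\qquad\beta'=\iota_{u^{-1}yu}^N.$$
The automorphisms $\sigma$ and $\lambda$ commute, and
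$$\sigma(u)=u,\qquad\lambda(y)=y,\qquad\lambda\sigma(u^{-1}yu)=u^{-1}yu.$$
So $\alpha$ commutes with $\sigma$, $\beta$ commutes with $\lambda$, and $\beta'$ commutes with $\lambda\sigma$.

By (2.1), no positive power of $\beta$ commutes with a positive power of $\sigma$. By part (1) of the Centralizer Theorem, $\sigma$ therefore has an axis $\mathfrak a$ that is fixed by no positive power of $\beta$. By (3.1), $\mathfrak a$ is not an axis of $\lambda$. So it is an axis of $\lambda\sigma$, by Lemma 3.1. Again by (3.1), positive powers of $\alpha$ and $\beta'$ fix $\mathfrak a$.

Part (2) of the Centralizer Theorem gives $e\in H$ that commutes with these powers and has $\mathfrak a$ as an axis. By (2.1), $e$ fixes $u$ and $u^{-1}yu$. Hence it fixes $y$, and so it commutes with $\beta$. Then a positive power of $\beta$ fixes $\mathfrak a$, a contradiction. ∎

## 6. Embeddings

Until the proof of the Main Theorem, $\Gamma$ is admissible of type (A) without twins, and $E=E(\Gamma)$. We shall embed $E$ in a finite extension of a right-angled Artin group.

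Let $D$ be the set of dominated vertices and $W$ the set of dominating vertices. These sets are disjoint, by Lemma 2.2(2). For $v\in W$, let $u(v)$ be the vertex that $v$ dominates, and put $\lambda_v=\lambda_{u(v),v}$. Let $\mathcal K_v$ be the set of components of $\Gamma\setminus\operatorname{st}v$ other than $\{u(v)\}$. By Lemma 2.2(1), the only partial conjugation by a vertex $u\in D$ is $\iota_u$.

### A Presentation

**Lemma 6.1.** *The group $E$ is presented by the partial conjugations and the $\lambda_v$, with the following relations.*

- **(R1)** *$\sigma_{K,y}$ and $\sigma_{L,z}$ commute, unless $z\in K$ and $y\in L$.*
- **(R2)** *$\lambda_v$ commutes with every generator other than $\iota_{u(v)}$.*
- **(R3)** *For $u=u(v)$,*
$$\iota_u\lambda_v\iota_u^{-1}=\lambda_v\,\sigma_{\{u\},v}^{-1}\prod_{K\in\mathcal K_v}\sigma_{K,v}^{-1}.$$

*Proof.* For a graph without SILs, (R1) is a presentation of $P(\Gamma)$; see [6] and [15]. Relation (R3) is the identity $\iota_u\lambda_v\iota_u^{-1}=\iota_v^{-1}\lambda_v$.

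For (R2), let $u=u(v)$ and $y\ne u$. The products $\lambda_v\sigma_{K,y}$ and $\sigma_{K,y}\lambda_v$ agree on every vertex other than $u$. They agree on $u$ if $y\in\operatorname{st}v$, since then $y$ commutes with $v$. If $y\notin\operatorname{st}v$, they agree on $u$ by Lemma 2.2(4). The $\lambda_v$ commute with each other by Lemma 2.2(2) and (3).

The $\lambda_v$ generate a copy of $\mathbb Z^W$ that acts faithfully on the abelianization of $G$, while $P(\Gamma)$ acts trivially there. So $E=P(\Gamma)\rtimes\mathbb Z^W$, and the presentation follows. ∎

**Lemma 6.2.** *Let $v\in W$, $u=u(v)$ and $K\in\mathcal K_v$. If $\sigma_{L,y}$ and $\sigma_{K,v}$ form an exceptional pair in (R1), then $u\in L$ and $y$ does not dominate $u$. Consequently $\sigma_{K,v}$ commutes with $\iota_u$, and with every generator that occurs together with $\iota_u$ in one of the relations.*

*Proof.* We have $y\in K$ and $v\in L$, so the first assertion follows from Lemma 2.2(3) and (4). Such a generator $\sigma_{L,y}$ forms an exceptional pair with $\iota_u$, and it does not occur with $\iota_u$ in (R3). Every other generator commutes with $\sigma_{K,v}$. ∎

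### Splitting the Partial Conjugations

Because of the product over $\mathcal K_v$ in (R3), $\iota_u$ does not conjugate a generator to a generator. We repair this by splitting each $\sigma_{K,v}$ into two commuting factors, much as a Dehn twist splits when lifted to a double cover.

Define $\widehat E$ by adding to the presentation of $E$ a generator $\theta_{K,v}$ for each $v\in W$ and $K\in\mathcal K_v$, together with two kinds of relations.

- **(R4)** $\theta_{K,v}$ commutes with every generator, old or new, other than $\iota_{u(v)}$.
- **(R5)** $\iota_u^{-1}\theta_{K,v}\iota_u=\sigma_{K,v}\theta_{K,v}^{-1}$, where $u=u(v)$.

**Lemma 6.3.** *The natural map $E\to\widehat E$ is injective.*

*Proof.* Let $E'$ be the kernel of the homomorphism $E\to(\mathbb Z/2)^D$ that sends each $\iota_u$ to the corresponding basis vector and kills the other generators. We extend the conjugation action of $E$ on $E'$ to an action of $\widehat E$.

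Fix $v$ and $K\in\mathcal K_v$, and put $u=u(v)$ and $\sigma=\sigma_{K,v}$. Given a word in the generators of $E$, insert $\sigma$ after the first, third, fifth, … occurrence of $\iota_u^{\pm1}$. Insert $\sigma^{-1}$ after the second, fourth, … occurrence.

A defining relator that involves $\iota_u$ contains exactly two occurrences of $\iota_u^{\pm1}$, and by Lemma 6.2 all its letters commute with $\sigma$. So the operation is well-defined on $E$. It restricts to an endomorphism $\Theta=\Theta_{K,v}$ of $E'$. The same operation with the signs reversed is its inverse.

The automorphisms $\Theta_{K,v}$ commute with each other. For different $u$ this is clear, and for the same $u$ the inserted letters commute by Lemma 2.2(3). Also $\Theta$ commutes with conjugation by any generator other than $\iota_u$. Finally, for $g\in E'$,
$$\Theta(\iota_ug\iota_u^{-1})=\iota_u\,\sigma\,\Theta^{-1}(g)\,\sigma^{-1}\iota_u^{-1},$$
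which is (R5). So $\widehat E$ acts on $E'$.

An element of $E$ that dies in $\widehat E$ therefore centralizes $E'$. Since $E'$ contains $\iota_y^2$ for every vertex $y$, that element is trivial by (2.1). ∎

For $v\in W$, replace the generators $\sigma_{K,v}$ (for $K\in\mathcal K_v$), $\lambda_v$ and $\sigma_{\{u(v)\},v}$ by
$$s_{K,v}=\sigma_{K,v}\theta_{K,v}^{-1},\qquad p_v=\lambda_v\prod_{K\in\mathcal K_v}\theta_{K,v},\qquad q_v=\lambda_v\,\sigma_{\{u(v)\},v}^{-1}\prod_{K\in\mathcal K_v}\theta_{K,v}^{-1}.$$
Let $X$ consist of all the $s_{K,v},\theta_{K,v},p_v,q_v$, together with the $\sigma_{K,y}$ for $y\notin D\cup W$.

For $u\in D$, let $\omega_u$ be the involution of $X$ that exchanges $p_v\leftrightarrow q_v$ and $s_{K,v}\leftrightarrow\theta_{K,v}$ whenever $u(v)=u$, and fixes everything else. Obtain $B_u$ from $X$ by deleting the $q_v$ with $u(v)=u$, and the $\sigma_{K,y}$ and $s_{K,y}$ with $u\in K$.

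**Lemma 6.4.** *The group $\widehat E$ is presented by $X$ and the $\iota_u$, $u\in D$, with the following relations.*

- **(S1)** *Each $p_v$, $q_v$ and $\theta_{K,v}$ commutes with all of $X$. The remaining elements of $X$ commute as in (R1), with $s_{K,v}$ in place of $\sigma_{K,v}$.*
- **(S2)** *$\iota_u$ and $\iota_{u'}$ commute if $u$ and $u'$ are adjacent.*
- **(S3)** *$\iota_ux\iota_u^{-1}=\omega_u(x)$ for $x\in B_u$.*

*Proof.* Each of the generators $\lambda_v$, $\theta_{K,v}$ and $\sigma_{\{u(v)\},v}$ commutes with every generator other than $\iota_{u(v)}$. So the change of generators turns the relations that involve no $\iota_u$ into (S1). For $u\ne u(v)$, it turns the relations between $\iota_u$ and the generators indexed by $v$ into instances of (S3).

Now let $u=u(v)$. Relation (R5) and the relation $[\iota_u,\sigma_{K,v}]=1$ together say that conjugation by $\iota_u$ exchanges $s_{K,v}$ and $\theta_{K,v}$. Given this, (R3) says that $\iota_up_v\iota_u^{-1}=q_v$. The remaining relations are unchanged. ∎

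### A Finite Graph

Let $\Omega$ be the graph with vertex set $X\sqcup\{u^+,u^-:u\in D\}$ and the following edges.

- Distinct elements of $X$ are adjacent if (S1) makes them commute.
- The vertex $u^+$ is adjacent to the elements of $B_u$, and $u^-$ is adjacent to the elements of $\omega_u(B_u)$.
- Both $u^\pm$ are adjacent to both $u'^{\pm}$ if $u$ and $u'$ are adjacent in $\Gamma$.

Extend $\omega_u$ to all the vertices of $\Omega$ by exchanging $u^+$ with $u^-$ and fixing the other new vertices. Let $M_u$ be the set of vertices it moves. The sets $M_u$ are pairwise disjoint.

**Lemma 6.5.** *The graph $\Omega$ is a full subgraph of a finite graph $\widehat\Omega$ that has automorphisms $\tau_u$, $u\in D$, with two properties: $\tau_u$ agrees with $\omega_u$ on the star of $u^+$ in $\Omega$, and $\tau_u$ commutes with $\tau_{u'}$ whenever $u$ and $u'$ are adjacent in $\Gamma$.*

*Proof.* The construction is the one used in [13] to extend partial automorphisms of graphs. We have to arrange the commutation as well.

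*Claim 1.* If $u$ and $u'$ are adjacent, then every vertex of $M_u$ is adjacent to every vertex of $M_{u'}$.

Indeed, let $u(v)=u$ and $u(v')=u'$. Then $v$ is adjacent to $u'$, and hence to $v'$. So the elements of $X$ indexed by $v$ are adjacent to those indexed by $v'$. They also lie in $B_{u'}$ and are fixed by $\omega_{u'}$, so they are adjacent to $u'^\pm$. The same holds with $u$ and $u'$ exchanged.

*Claim 2.* The map $\omega_u$ is an isomorphism from the star of $u^+$ onto the star of $u^-$.

It is a bijection between these stars by definition. By (S1), Lemma 6.2 and Claim 1, a vertex of $M_u$ that lies in one of the two stars is adjacent to all the other vertices of that star. This proves the claim.

Let $A(x,y)\in\mathbb F_2$ be the adjacency matrix of $\Omega$. The vertices of $\widehat\Omega$ are the pairs $(x,f)$, where $x$ is a vertex of $\Omega$ and $f$ is an $\mathbb F_2$-valued function on the vertices of $\Omega$. Join $(x,f)$ to $(y,g)$ when
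$$x\ne y\quad\text{and}\quad A(x,y)+f(y)+g(x)=1.$$
We identify $\Omega$ with the full subgraph on the vertices $(x,0)$.

Put $d_u(x,y)=A(x,y)+A(\omega_ux,\omega_uy)$. By Claim 2, each unordered pair with $d_u(x,y)=1$ has a member outside the star of $u^+$. Choose one such member $x$ and set $c_u(x,y)=1$. Let all other values of $c_u$ be $0$. Then $c_u(x,y)+c_u(y,x)=d_u(x,y)$, and so
$$\tau_u(x,f)=\bigl(\omega_ux,\ (f+c_u(x,\cdot))\circ\omega_u\bigr)$$
is an automorphism of $\widehat\Omega$. It agrees with $\omega_u$ on the star of $u^+$, because $c_u(x,\cdot)=0$ there.

Let $u$ and $u'$ be adjacent. By Claim 1, $d_u$ vanishes on every pair that meets $M_{u'}$, and hence so does $c_u$. Thus $c_u$ is invariant under $\omega_{u'}$, and likewise $c_{u'}$ is invariant under $\omega_u$. Both $\tau_u\tau_{u'}$ and $\tau_{u'}\tau_u$ therefore send $(x,f)$ to
$$\bigl(\omega_u\omega_{u'}x,\ (f+c_u(x,\cdot)+c_{u'}(x,\cdot))\circ\omega_u\omega_{u'}\bigr).\qquad∎$$

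**Theorem 6.6.** *The group $E$ embeds in $A_{\widehat\Omega}\rtimes\Phi$, where $\Phi$ is the finite group generated by the $\tau_u$.*

*Proof.* By Lemma 6.3 it suffices to embed $\widehat E$. The argument is a word version of the local isometry method of [7] and [12]. Define
$$\Psi(x)=x\quad(x\in X),\qquad\Psi(\iota_u)=\tau_uu^+=u^-\tau_u.$$
Lemma 6.5 shows that $\Psi$ respects (S1), (S2) and (S3). Let $\rho:\widehat E\to\Phi$ be $\Psi$ followed by the projection to $\Phi$.

For a letter $y$, that is, a generator or its inverse, write $\Psi(y)=\ell(y)\rho(y)$. Explicitly,
$$\ell(x^{\pm1})=x^{\pm1},\qquad\ell(\iota_u)=u^-,\qquad\ell(\iota_u^{-1})=(u^+)^{-1}.$$
The map $\ell$ is injective. For a word $w=y_1\cdots y_n$ we have $\Psi(w)=\widehat w\,\rho(w)$, where the $j$th letter of $\widehat w$ is $\rho(y_1\cdots y_{j-1})(\ell(y_j))$. If $\tau=\rho(y_1\cdots y_j)$, then the $j$th and $(j+1)$st letters of $\widehat w$ are
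$$\tau\bigl(\ell(y_j^{-1})\bigr)^{-1}\qquad\text{and}\qquad\tau\bigl(\ell(y_{j+1})\bigr).\tag{6.1}$$

*Claim 1.* If the two letters (6.1) are mutually inverse, then so are $y_j$ and $y_{j+1}$.

This follows from the injectivity of $\ell$.

*Claim 2.* If the two letters (6.1) belong to adjacent vertices, then they can be interchanged by applying a relation of $\widehat E$ to $y_jy_{j+1}$.

Since $\Omega$ is a full subgraph, the vertices of $\ell(y_j^{-1})$ and $\ell(y_{j+1})$ are adjacent in $\Omega$. If $y_j$ and $y_{j+1}$ both come from $X$, or both come from $D$, they commute by (S1) or (S2). If $y_jy_{j+1}=\iota_ux^{\pm1}$, then $x\in B_u$, and we rewrite the product as $\omega_u(x)^{\pm1}\iota_u$. If $y_jy_{j+1}=\iota_u^{-1}x^{\pm1}$, then $x\in\omega_u(B_u)$, and we rewrite it as $\omega_u(x)^{\pm1}\iota_u^{-1}$. The remaining cases are the inverses of these two.

In each case the other letters of $\widehat w$ are unchanged. The two affected letters keep their product, while the first of them changes. So they are interchanged, and the claim holds.

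Suppose that $w$ is a shortest word representing a non-trivial element of $\ker\Psi$. Then $\widehat w$ is a non-empty word that is trivial in $A_{\widehat\Omega}$. By the solution of the word problem [19], interchanges as in Claim 2 produce a pair of consecutive mutually inverse letters. By the two claims, $w$ can then be shortened. This is a contradiction. ∎

### Proof of the Main Theorem

Let $\Gamma$ be admissible. We show first that $\operatorname{Aut}G$ virtually embeds in a product of a right-angled Artin group and copies of $P_4/Z(P_4)$. Here $P_4$ is the pure braid group on four strands.

In case (C), $\operatorname{Aut}G=GL_2(\mathbb Z)$ is virtually free.

In case (B), the only transvections are those that multiply a vertex by the central vertex. They commute with each other and with $P(\Gamma)$, and they generate a free abelian group that acts faithfully on the abelianization of $G$. So $E(\Gamma)=\mathbb Z^{|\Gamma|-1}\times P(\Gamma)$ is a right-angled Artin group.

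In case (A), apply Lemma 2.1. The factor $E(\Gamma_0)$ virtually embeds in a right-angled Artin group, by Theorem 6.6. Each $E(T_i)$ has finite index in $\operatorname{Aut}F_2$, which contains $P_4/Z(P_4)$ with finite index [9].

Every right-angled Artin group embeds in a pure braid group [14], and $P_4/Z(P_4)$ is a direct factor of $P_4$. A finite product of pure braid groups embeds in a pure braid group. Thus (a) implies (b).

A braid group embeds in the mapping class group of a punctured sphere, and mapping class groups are HHGs. So (b) implies (c), and (c) implies (d). Finally, (d) implies (a) by Proposition 5.2.

In part 2, necessity follows from Propositions 5.2 and 5.3. For sufficiency, the extra hypothesis in case (A) says that $\Gamma_0$ has no domination. Then $E(\Gamma_0)=P(\Gamma_0)$ is a right-angled Artin group. So in all three cases $\operatorname{Aut}G$ has a subgroup of finite index that is a direct product of a right-angled Artin group and finite index subgroups of $P_4/Z(P_4)$. The latter is the pure mapping class group of the five-punctured sphere. Finite index subgroups and direct products of HHGs are HHGs [4]. ∎

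## 7. Conjugating Automorphisms

The group $P(\Gamma)$ consists of the automorphisms that send each vertex to a conjugate of itself [16]. Proposition 5.1 strengthens the theorem of Koban and Piggott [15] as follows.

**Theorem 7.1.** *The following are equivalent:*

1. *$\Gamma$ has no SIL.*
2. *$P(\Gamma)$ is a right-angled Artin group.*
3. *$P(\Gamma)$ is an HHG.*
4. *$P(\Gamma)$ virtually embeds in an HHG.*

*Proof.* (1) implies (2) by [6], and (2) implies (3) by [3]. Clearly (3) implies (4), and (4) implies (1) by Proposition 5.1. ∎

If $\Gamma$ has $n$ vertices and no edges, then $P(\Gamma)$ is the McCool group, which has finite index in the loop braid group on $n$ loops. For $n\ge3$ this graph has a SIL.

**Corollary 7.2.** *For $n\ge3$, neither the McCool group of rank $n$ nor the loop braid group on $n$ loops virtually embeds in an HHG. In particular, they do not virtually embed in a mapping class group or in a right-angled Artin group.*

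**Remarks 7.3.**

1. The two parts of the Main Theorem describe different classes. Take the Petersen graph, a vertex $v$ of it, and two neighbors $a,b$ of $v$. Add a new vertex $u$ joined only to $a$ and $b$. The only domination in the resulting graph is that of $u$ by $v$. The only separating intersection of two links is $\operatorname{lk}u\cap\operatorname{lk}v=\{a,b\}$, and its complement has two components, one containing $u$ and the other $v$. So the graph is admissible of type (A). Its automorphism group $\operatorname{Aut}A_\Gamma$ virtually embeds in a right-angled Artin group, but is not virtually an HHG.
2. The Diagonal Lemma depends on the finiteness of the set of axes, and our obstructions do not apply to general linear groups. The question of whether $P(\Gamma)$ is always linear, raised in [2], is not settled here.
3. It would be interesting to have a similar classification for $\operatorname{Out}G$, and for graph products with finite vertex groups. The proof of Proposition 5.1 uses vertices of infinite order, and so the second case needs a further idea.

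## References

[1] C. Abbott and J. Behrstock, *Conjugator lengths in hierarchically hyperbolic groups*, Groups Geom. Dyn. 17 (2023).

[2] J. Aramayona and C. Martínez-Pérez, *Representations of pure symmetric automorphism groups of RAAGs*, arXiv:1710.01065.

[3] J. Behrstock, M. Hagen and A. Sisto, *Hierarchically hyperbolic spaces I: Curve complexes for cubical groups*, Geom. Topol. 21 (2017).

[4] J. Behrstock, M. Hagen and A. Sisto, *Hierarchically hyperbolic spaces II: Combination theorems and the distance formula*, Pacific J. Math. 299 (2019).

[5] P.-E. Caprace, Y. Cornulier, N. Monod and R. Tessera, *Amenable hyperbolic groups*, J. Eur. Math. Soc. 17 (2015).

[6] R. Charney, K. Ruane, N. Stambaugh and A. Vijayan, *The automorphism group of a graph product with no SIL*, Illinois J. Math. 54 (2010).

[7] J. Crisp and B. Wiest, *Embeddings of graph braid and surface groups in right-angled Artin groups and braid groups*, Algebr. Geom. Topol. 4 (2004).

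[8] M. Durham, M. Hagen and A. Sisto, *Boundaries and automorphisms of hierarchically hyperbolic spaces*, Geom. Topol. 21 (2017); correction, Geom. Topol. 24 (2020).

[9] J. Dyer, E. Formanek and E. Grossman, *On the linearity of automorphism groups of free groups*, Arch. Math. 38 (1982).

[10] E. Formanek and C. Procesi, *The automorphism group of a free group is not linear*, J. Algebra 149 (1992).

[11] S. Gersten, *The automorphism group of a free group is not a CAT(0) group*, Proc. Amer. Math. Soc. 121 (1994).

[12] F. Haglund and D. Wise, *Special cube complexes*, Geom. Funct. Anal. 17 (2008).

[13] J. Hubička, M. Konečný and J. Nešetřil, *All those EPPA classes (strengthenings of the Herwig–Lascar theorem)*, Trans. Amer. Math. Soc. 375 (2022).

[14] S.-h. Kim and T. Koberda, *Anti-trees and right-angled Artin subgroups of braid groups*, Geom. Topol. 19 (2015).

[15] N. Koban and A. Piggott, *The Bieri–Neumann–Strebel invariant of the pure symmetric automorphisms of a right-angled Artin group*, Illinois J. Math. 58 (2014).

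[16] M. Laurence, *A generating set for the automorphism group of a graph group*, J. London Math. Soc. 52 (1995).

[17] Z. Munro and H. Petyt, *Coarse obstructions to cocompact cubulation*, preprint (2024).

[18] H. Petyt and D. Spriano, *Unbounded domains in hierarchically hyperbolic groups*, Groups Geom. Dyn. 17 (2023).

[19] H. Servatius, *Automorphisms of graph groups*, J. Algebra 126 (1989).
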